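\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\crit}{crit}
\DeclareMathOperator{\re}{Re}

\title{Totally integrable billiards force constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected Riemannian surface in which every non-empty open set contains a totally integrable convex billiard table has constant curvature. Nothing is assumed on the shape of the tables, and the surface need not be complete. We also give an explicit real-analytic metric on the torus which admits no totally integrable convex table, of any size. This answers in the negative a question raised by Oliffson Kamphorst, Pinto-de-Carvalho and Vieira Morais. The proof applies a Hopf type integral inequality to a generating function adapted to the metric. The inequality reduces the problem to the vanishing of a sequence of local curvature invariants, which we study on three complex model metrics.
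\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a smooth Riemannian surface with Gaussian curvature $K$. By a \emph{table} we mean a smooth closed disc $\Omega\subset M$ whose boundary has positive geodesic curvature, and in which any two points are joined by a unique geodesic, free of conjugate points. The last condition holds for all sufficiently small discs with positively curved boundary. The billiard map of a table is an area preserving twist map of a cylinder, see \cite{DKPV}. The table is called \emph{totally integrable} if every point of this cylinder lies on a rotational invariant curve, that is, on an invariant simple closed curve which is not contractible. In particular, a table is totally integrable if its phase cylinder is foliated by such curves.

In 1993 M. Bialy \cite{B93} adapted E. Hopf's method to billiards and showed that the totally integrable tables of the Euclidean plane are the round discs; another proof is due to M. Wojtkowski \cite{W}. Bialy later obtained the same result on the hemisphere and on the hyperbolic plane \cite{B13}, together with effective versions \cite{B15}. A short proof in the plane uses a generating function built from the support function, introduced by Bialy and A.E. Mironov \cite{BM17}. It is also the starting point of their theorem on centrally symmetric tables \cite{BM22}.

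Much less is known when the curvature varies. A disc centered at the pole of a surface of revolution is totally integrable, as long as it is a table. On the other hand, S. Oliffson Kamphorst, S. Pinto-de-Carvalho and C.H. Vieira Morais \cite{KPV1, KPV2} used the Melnikov method of \cite{RR} to prove that the integrability of a geodesic disc is destroyed by suitable arbitrarily small perturbations of the metric. Their argument keeps the table fixed. It leaves open the possibility that some other table, adapted to the new metric, is totally integrable. In the introduction of \cite{KPV2} they raise two questions. \emph{Does an arbitrary surface carry a totally integrable convex billiard? Which conditions on the metric make a geodesic disc totally integrable?}

Our main result is a counterpart of Bialy's theorems in which the unknown is the metric.

\begin{theorem}\label{main}
A connected Riemannian surface has constant curvature if and only if each of its non-empty open subsets contains a totally integrable table.
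\end{theorem}

The theorem is local, and it rests on an obstruction which can be checked at a single point. Let $\mathcal I\subset M$ be the closed set of those points every neighborhood of which contains a totally integrable table. Given normal coordinates $z=x_1+ix_2$ at a point, put
$$K_m:=\nabla^mK(\partial_z,\dots,\partial_z).$$
Thus $K_m$ vanishes exactly when the trace-free symmetric part of $\nabla^mK$ does.

\begin{theorem}\label{point}
At every point of $\mathcal I$ we have $K_m=0$ for all $m\ge4$.
\end{theorem}

\noindent We point out that Theorem \ref{main} is not a formal consequence of Theorem \ref{point}, even for closed surfaces. For instance, $K_4$ vanishes identically for the metrics $d\tau^2/P(\tau)+P(\tau)\,dy^2$ with $P$ a polynomial of degree five, and some of these are non-round metrics on the sphere. To exclude them we need obstructions which are nonlinear in the curvature.

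The next corollary settles the first question above.

\begin{corollary}\label{torus}
For every sufficiently small $a>0$ there is $\omega_0>0$ such that, for $0<\omega<\omega_0$, the torus $\mathbb R^2/(2\pi\mathbb Z\times\omega\mathbb Z)$ with the metric $e^{2a\cos x}(dx^2+dy^2)$ contains no totally integrable table.
\end{corollary}

\noindent As for the second question, we have the following special case of Theorem \ref{main}.

\begin{corollary}\label{discs}
If all sufficiently small geodesic discs centered at each point of a connected surface are totally integrable, then the surface has constant curvature. It is enough to assume this for a dense set of centers and, at each of them, for one sequence of radii tending to zero.
\end{corollary}

\noindent Finally, a typical metric has no small totally integrable table anywhere.

\begin{corollary}\label{generic}
On a closed surface there is a $C^\infty$-open and dense set of metrics for each of which the diameters of the totally integrable tables, if there are any, are bounded away from zero.
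\end{corollary}

\noindent We do not classify the metrics for which a single given disc is totally integrable, and we do not treat integrability on a proper part of the phase cylinder.

Let us describe the proof. Each rational invariant curve imposes conditions on the Fourier coefficients of the boundary; this idea goes back to \cite{RR} and is central in \cite{ADK}. Such conditions are useful only if the table is already known to be very close to a reference curve, whereas here the table is arbitrary. The required estimate comes from Hopf's integral inequality. We write it for a Riemannian version of the generating function of \cite{BM17}, chosen so that the reference billiard is as close as possible to being rotation invariant. The inequality then bounds the distance of the table from the reference curve, in $H^2$, by a finite list of curvature invariants. The resonance conditions force these invariants to vanish.

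Section \ref{DS} contains the integral inequality and the generating function. The curvature invariants are defined in Section \ref{NF}, and Section \ref{TL} shows that they are small near a small totally integrable table. In Section \ref{MM} we compute enough of the nonlinear invariants. The statements above are proved in Section \ref{PR}.

\section{The dynamical system}\label{DS}
Let $S(\varphi_1,\varphi_2)$ be a smooth function on the strip $\varphi_1<\varphi_2<\varphi_1+2\pi$, invariant under the translation by $(2\pi,2\pi)$, and with $S_{12}>0$. Subscripts denote partial derivatives. We consider twist maps $T:(\varphi_1,p_1)\mapsto(\varphi_2,p_2)$ of an open annulus, given by
$$p_1=S_1(\varphi_1,\varphi_2),\qquad p_2=-S_2(\varphi_1,\varphi_2).$$
We use three standard facts.
\begin{itemize}
\item[1.] $T$ preserves the measure $S_{12}\,d\varphi_1d\varphi_2$.
\item[2.] (Birkhoff's theorem, see \cite{MF}.) Every rotational invariant curve is the graph of a Lipschitz function $p=P(\varphi)$, on which $T$ induces an orientation preserving homeomorphism of the circle.
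\item[3.] The billiard map of a table is of this form, with $\varphi$ a parameter on the boundary and $S$ the length $L(\varphi_1,\varphi_2)$ of the chord, see \cite{DKPV}.
\end{itemize}
The inequality in the next proposition is Bialy's \cite{B93}. We include a proof.

\begin{proposition}\label{hopf}
Suppose that every point lies on a rotational invariant curve of $T$.
\begin{itemize}
\item[$(i)$] If an orbit segment satisfies $\varphi_m\equiv\varphi_0 \pmod{2\pi}$, then $p_m=p_0$.
\item[$(ii)$] If the second derivatives of $S$ are bounded, then, integrating over a fundamental domain,
\begin{equation}\label{hopfineq}
\iint (S_{11}+2S_{12}+S_{22})\,S_{12}\,d\varphi_1d\varphi_2\le0 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Item $(i)$ holds because the orbit lies on a graph. For $(ii)$, take an invariant graph $p=P(\varphi)$, a primitive $\Pi$ of $P$, and the lift $f$ of the induced circle map. The derivative of $S(\varphi,\varphi')-\Pi(\varphi)+\Pi(\varphi')$ with respect to $\varphi'$ is $S_2(\varphi,\varphi')-S_2(f^{-1}(\varphi'),\varphi')$. Since $S_{12}>0$, this function of $\varphi'$ has its unique maximum at $f(\varphi)$. The maximal value does not depend on $\varphi$, because $S_1(\varphi,f(\varphi))=P(\varphi)$. Hence every orbit segment $\varphi_0,\dots,\varphi_{n+1}$ maximizes $\sum S(\varphi_j,\varphi_{j+1})$ among configurations with the same ends. The second variation in the direction $(1,\dots,1)$ gives
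$$\sum_{j=1}^n\big[S_{22}(\varphi_{j-1},\varphi_j)+S_{11}(\varphi_j,\varphi_{j+1})\big]+2\sum_{j=1}^{n-1}S_{12}(\varphi_j,\varphi_{j+1})\le0 .$$
Integrate with respect to the invariant measure, divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{width}
Let $\Omega$ be a totally integrable table and $d$ the length of its longest chord. At every boundary point, the chord normal to $\partial\Omega$ has length $d$.
\end{lemma}

\begin{proof}
Let $W(\varphi)=\max L(\varphi,\cdot)$, attained at $\varphi'$. The corresponding chord is normal at $\varphi'$, so $\varphi,\varphi',\varphi+2\pi$ is an orbit segment. By Proposition \ref{hopf}$(i)$ it closes up, hence the chord is normal at $\varphi$ as well. So the Lipschitz function $W$ has zero derivative wherever it is differentiable, and $W\equiv d$.
\end{proof}

From now on we consider small tables meeting a fixed compact subset of $M$. The constants $C$, and those implied by $O(\cdot)$, may depend on this set and on an integer $N$ fixed below, but not on the table. We write
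$$e_\varphi=(\cos\varphi,\sin\varphi),\qquad e_\varphi^\perp=(-\sin\varphi,\cos\varphi),\qquad n_\theta=-e_\theta^\perp .$$
A convex plane curve with support function $h(\theta)$ in the direction $n_\theta$ is parametrized by $x(\theta)=hn_\theta+h'e_\theta$. It satisfies $x'=\rho\,e_\theta$, where $\rho=h+h''$ is the radius of curvature.

\begin{lemma}\label{center}
Let $\Omega$ be a totally integrable table of sufficiently small diameter $d$. There are $q\in\Omega$ and $r\in[d/4,d]$ such that, in the coordinates $x=r^{-1}\exp_q^{-1}$, the table is a convex subset of $\{|x|\le4\}$ whose support function $h$ has mean $1$, has no first harmonics, and satisfies $0<h+h''\le8$.
\end{lemma}

\begin{proof}
By Lemma \ref{width}, at each boundary point the table touches from inside a geodesic circle of radius $d$. So the geodesic curvature of $\partial\Omega$ is at least $1/(2d)$, and $\exp_q^{-1}\Omega$ is convex for every $q\in\Omega$. Let $\mathrm{st}(q)\in\exp_q^{-1}\Omega$ be its Steiner point, whose coordinates are the first Fourier coefficients of the support function. By Brouwer's theorem the map $q\mapsto\exp_q\mathrm{st}(q)$ of $\Omega$ has a fixed point $q$, and there $\mathrm{st}(q)=0$. Let $2\pi r$ be the perimeter of $\exp_q^{-1}\Omega$. Then $(1-o(1))d/\pi\le r\le d$. After rescaling, the Euclidean curvature of the boundary is at least $1/(2\pi)-o(1)$.
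\end{proof}

In these coordinates the metric, divided by $r^2$, becomes a metric $g_r$ which depends smoothly on $r$ and is Euclidean up to $O(r^2)$. We now introduce the generating function. Let $\chi(\varphi,p)=\sum_{k=2}^Nr^k\chi_k(\varphi,p)$, where the $\chi_k$ are real polynomials in $p$ and $e^{\pm i\varphi}$, to be chosen in Section \ref{NF}. By the method of characteristics, for small $r$ the problem
\begin{equation}\label{eikonal}
|d_xb|_{g_r}=1,\qquad b(p\,e_\varphi^\perp,\varphi)=\chi(\varphi,p)
\end{equation}
has a solution $b(x,\varphi)=x\cdot e_\varphi+O(r^2)$ on $\{|x|\le5\}$, smooth in all variables and $2\pi$-periodic in $\varphi$. Its gradient lines are geodesics. Differentiating \eqref{eikonal} in $\varphi$, we see that $p=\partial_\varphi b=x\cdot e_\varphi^\perp+O(r^2)$ is constant along them. Thus $(\varphi,p)$ are coordinates on the set of oriented chords.

Put $\varphi_1=\psi-\delta$, $\varphi_2=\psi+\delta$ and
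$$B(x;\psi,\delta):=\frac{b(x,\psi-\delta)-b(x,\psi+\delta)}{2\sin\delta}.$$
This function is smooth up to $\delta=0$ and $\delta=\pi$, is even in $\delta$, and equals $x\cdot n_\psi+O(r^2)$ together with all its derivatives. For a table as in Lemma \ref{center} we define
\begin{equation}\label{defS}
\sigma[h](\psi,\delta):=\max_{\Omega}B(\cdot\,;\psi,\delta),\qquad S:=2\sin\delta\;\sigma[h]\qquad(0<\delta<\pi).
\end{equation}
For $r=0$ we have $S=2h(\psi)\sin\delta$, the generating function of \cite{BM17}.

Let $\nabla$ denote the Euclidean gradient in $x$. The maximum in \eqref{defS} is attained at a point $x(\theta)$ where $\nabla B$ is a positive multiple of $n_\theta$, so $\the\relax$% spacing guard
$\theta=\psi+O(r^2)$. In that range of $\theta$, the derivative of $\nabla B(x(\theta))\cdot e_\theta$ is $-A$, with
$$A:=\nabla B\cdot n_\theta-\rho\,\nabla^2B(e_\theta,e_\theta)=1+O(r^2).$$
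So there is only one such point, and $\theta=\theta(\psi,\delta)$ is smooth. For $i,j\in\{\psi,\delta\}$, implicit differentiation gives
\begin{equation}\label{deriv}
\theta_i=\frac{\nabla B_i\cdot e_\theta}{A},\qquad \sigma_i=B_i,\qquad \sigma_{ij}=B_{ij}+\frac{\rho}{A}\,(\nabla B_i\cdot e_\theta)(\nabla B_j\cdot e_\theta).
\end{equation}
In particular $\theta_\psi=1+O(r^2)$, and the second derivatives of $S$ are bounded.

At $x(\theta)$, the $g_r$-gradients $v_1,v_2$ of $b(\cdot,\varphi_1)$ and $b(\cdot,\varphi_2)$ are distinct unit vectors with the same tangential component, and $v_1$ points outward. This is the law of reflection. Conversely, every reflection determines such a pair $(\varphi_1,\varphi_2)$. We have $S_1=p_1$ and $S_2=-p_2$, and the computation leading to \eqref{deriv} gives
$$S_{12}=-\frac{\rho}{2A\sin\delta}\,\big(\nabla\partial_\varphi b(x,\varphi_1)\cdot e_\theta\big)\big(\nabla\partial_\varphi b(x,\varphi_2)\cdot e_\theta\big).$$
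The differential of $\partial_\varphi b(\cdot,\varphi_i)$ vanishes on $v_i$ and is positive to the left of $v_i$. As $v_1$ points outward and $v_2$ inward, the two factors in parentheses have opposite signs, so $S_{12}>0$. Therefore $S$ is a twist generating function for the billiard map, and Proposition \ref{hopf} applies to it.

\section{A normal form near a point}\label{NF}
In this section we work with formal power series in $r$. Write the Taylor series of the curvature in normal coordinates at $q$ as $K=\sum\kappa_{ab}z^a\bar z^b$, so that $K_m=m!\,\kappa_{m0}$. We give $\kappa_{ab}$ \emph{weight} $a+b+2$ and \emph{spin} $a-b$. The monomials $z^a\bar z^be^{ic\varphi}$ and $z^a\bar z^be^{ic\psi}$ have spin $a-b+c$, while $p=x\cdot e_\varphi^\perp$ and functions of $\delta$ have spin $0$.

Call a series $\sum r^kF_k$ \emph{natural} if each $F_k$ is a polynomial in $x$ and a trigonometric polynomial in the angles, and if the coefficients of its part of spin $m$ are universal polynomials in the $\kappa_{ab}$, homogeneous of weight $k$ and spin $m$. This just records the behavior under scaling and under rotation of the normal frame. All the constructions below commute with these two operations.

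In polar coordinates $(\varrho,\vartheta)$ the metric is $d\varrho^2+J^2d\vartheta^2$, with $J_{\varrho\varrho}+KJ=0$. Hence
\begin{equation}\label{metric}
g_r=|dx|^2+\sum_{k\ge2}r^kG_k(x)\,(x_1dx_2-x_2dx_1)^2,\qquad G_k=-\frac{2}{k(k+1)}\sum_{a+b=k-2}\kappa_{ab}z^a\bar z^b+\cdots,
\end{equation}
where $\sum r^kG_k$ is natural and the dots stand for terms of degree at least two in the $\kappa_{ab}$.

Given natural series $\chi=\sum_{k\ge2}r^k\chi_k$ and $h^\circ=1+\sum_{k\ge2}r^kh_k$, problem \eqref{eikonal} has a natural solution $b=x\cdot e_\varphi+\sum r^kb_k$. Indeed, it amounts to
\begin{equation}\label{transport}
2\,e_\varphi\cdot\nabla b_k=G_k\,p^2+\text{terms built from lower orders},\qquad b_k(p\,e_\varphi^\perp,\varphi)=\chi_k(\varphi,p).
\end{equation}
We define $\sigma[h^\circ]$ as the formal critical value, near $\theta=\psi$, of $B$ restricted to the curve with support function $h^\circ$. For $r=0$ this restriction is $\cos(\theta-\psi)$. So no denominators appear, and $\sigma[h^\circ]$ is natural too. Throughout the paper,
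$$t:=\cos\delta,\qquad U_m:=\frac{\sin m\delta}{\sin\delta}.$$
For $m\ge1$, $U_m$ is a polynomial in $t$ of degree $m-1$, with zeros at $\delta=\pi j/m$, $1\le j\le m-1$.

\begin{lemma}\label{normal}
There are natural series $\chi$ and $h^\circ$, real for real metrics, such that the $h_k$ have no harmonics of order $0$ or $\pm1$ and
$$\sigma[h^\circ]=\sigma^\circ(\delta)+\sum_{k}r^k\sum_{2\le|m|\le k-2}R_{km}(t)\,e^{im\psi}.$$
Here $\sigma^\circ=1+O(r^2)$ does not depend on $\psi$, and $R_{km}$ is a polynomial of degree at most $|m|-2$ with $R_{km}(0)=0$. Moreover, for $m\ge4$,
\begin{equation}\label{leading}
R_{m+2,m}(t)=-\frac{(-i)^m\,\kappa_{m0}}{(m+1)(m+2)(m+3)}\;t^2 .
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on $k$. Write $h_k=\sum h_{km}e^{im\theta}$ and $\chi_k=\sum\chi_{km}(-p)e^{im\varphi}$. The choice of $\chi_k$ adds $\chi_k(\varphi,x\cdot e_\varphi^\perp)$ to $b_k$, and $n_\psi\cdot e^\perp_{\psi\pm\delta}=-t$. So the coefficient of $r^ke^{im\psi}$ in $\sigma[h^\circ]$ is
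$$P_{km}(t)+h_{km}-i\,\chi_{km}(t)\,U_m(t),$$
where $P_{km}$ depends only on the earlier choices. It is a polynomial in $t$ because $B$ is even in $\delta$. For $m=0$ we set $h_{k0}=\chi_{k0}=0$ and put $P_{k0}$ into $\sigma^\circ$. For $m\neq0$ we divide $P_{km}$ by $U_m$. The quotient defines $i\chi_{km}$, the constant term of the remainder defines $-h_{km}$, and the rest of the remainder is $R_{km}$. If $|m|=1$ the remainder is zero.

A monomial of degree $\ell$ in the $\kappa_{ab}$ satisfies $\text{weight}-|\text{spin}|\ge2\ell$. Hence $|m|\le k-2$, and the only monomial of weight $m+2$ and spin $m$ is $\kappa_{m0}$. To find its coefficient we may linearize. By \eqref{metric} and \eqref{transport}, the part of $b_{m+2}$ of spin $m$ is
$$-\frac{\kappa_{m0}}{(m+1)(m+2)(m+3)}\;p^2z^{m+1}e^{-i\varphi},$$
up to a polynomial in $p$ times $e^{im\varphi}$, which only changes $P_{m+2,m}$ by a multiple of $U_m$. At $x=n_\psi$ we have $z=-ie^{i\psi}$ and $p=-t$. So $P_{m+2,m}$ is congruent, modulo $U_m$, to the right-hand side of \eqref{leading}. For $m\ge4$ the latter has degree at most $m-2$ and no constant term.
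\end{proof}

We write $R_{km}(q)$ when the base point matters. Its vanishing does not depend on the frame.

\section{Three technical lemmas}\label{TL}
The purpose of this section is to prove the following estimate.

\begin{proposition}\label{key}
Fix $N\ge4$. For every sufficiently small totally integrable table, with $q$ and $r$ as in Lemma \ref{center}, all the coefficients of the polynomials
$$R^N_m:=\sum_{k\le N}r^kR_{km}(q)$$
are $O(r^{N+1})$.
\end{proposition}

We truncate the series of Lemma \ref{normal} at order $N$. The truncation of $\chi$ is used in \eqref{eikonal}. Those of $h^\circ$ and $\sigma^\circ$ are denoted by $h^N$ and $\sigma^N$. The function $\sigma[h^N]$ is smooth in $\psi,\delta,r$ and $q$, so Taylor's formula gives
\begin{equation}\label{taylor}
\sigma[h^N]=\sigma^N(\delta)+\sum_mR_m^N(t)e^{im\psi}+O(r^{N+1})\qquad\text{in }C^2 .
\end{equation}
Let $\|R^N\|$ be the largest modulus of a coefficient of the $R^N_m$, and set
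$$\lambda:=\|R^N\|+r^{N+1}=O(r^2),\qquad u:=h-h^N,\qquad Z:=\sigma[h]-\sigma^N .$$
By Lemmas \ref{center} and \ref{normal}, $u$ has no harmonics of order $0$ or $\pm1$. We do not yet know that $u$ is small. Below, $\theta=\theta(\psi,\delta)$ is the maximum point for the table itself.

\begin{lemma}\label{compare}
Let $\partial^\alpha$ be a derivative of order at most two in $(\psi,\delta)$. Put $u_\alpha=u^{(j)}$ if $\partial^\alpha=\partial_\psi^j$ with $j=0,1,2$, and $u_\alpha=0$ otherwise. Then
$$\big|\partial^\alpha(\sigma[h]-\sigma[h^N])-u_\alpha(\theta)\big|\le Cr^2\big(|u|+|u'|+|u''|\big)(\theta),$$
and the term $|u''|$ can be omitted if $|\alpha|\le1$.
\end{lemma}

\begin{proof}
Let $x^N(\cdot)$ be the curve with support function $h^N$, and let $\theta^N$ be its maximum point. Since $\nabla^2B=O(r^2)$,
$$\big|\nabla B(x^N(\theta))\cdot e_\theta\big|=\big|\big(\nabla B(x^N(\theta))-\nabla B(x(\theta))\big)\cdot e_\theta\big|\le Cr^2(|u|+|u'|)(\theta).$$
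The function on the left, without the modulus, has derivative $-1+O(r^2)$ near $\psi$ and vanishes at $\theta^N$. Therefore $|\theta-\theta^N|\le Cr^2(|u|+|u'|)(\theta)$.

By \eqref{deriv}, $\partial^\alpha\sigma[h]=\Psi_\alpha(\theta,h(\theta),h'(\theta),h''(\theta))$, where $\Psi_\alpha$ is smooth, also in the parameters $\psi,\delta,r$. It does not involve $h''$ if $|\alpha|\le1$. The same function computes $\partial^\alpha\sigma[h^N]$ at $\theta^N$. As $h^N$ is bounded in $C^3$, replacing $\theta^N$ by $\theta$ there produces an admissible error. It remains to compare two values of $\Psi_\alpha$ with the same $\theta$. The two triples $(h,h',h'')$ lie in a fixed compact convex set, by Lemma \ref{center}. On this set the partial derivatives of $\Psi_\alpha$ in $h,h',h''$ differ by $O(r^2)$ from their values at $r=0$, $\theta=\psi$. For $r=0$ and $\theta=\psi$ we have $\Psi_\alpha=h^{(j)}$ if $\partial^\alpha=\partial_\psi^j$, and $\Psi_\alpha=0$ otherwise. The mean value theorem concludes the proof.
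\end{proof}

\begin{lemma}\label{effective}
We have $\|u\|_{H^2}\le C\lambda$. Consequently $\|Z\|_{C^1}\le C\lambda$, and
\begin{equation}\label{Zexp}
Z(\psi,\delta)=u(\psi)+\sum_mR^N_m(t)e^{im\psi}+O(r^2\lambda+r^{N+1}).
\end{equation}
\end{lemma}

\begin{proof}
Write $S=S^N(\delta)+H$, with $S^N=2\sin\delta\,\sigma^N$ and $H=2\sin\delta\,Z$. We have
$$S_{11}+2S_{12}+S_{22}=H_{\psi\psi},\qquad 4S_{12}=H_{\psi\psi}-H_{\delta\delta}-S^N_{\delta\delta}.$$
Since $H_{\psi\psi}$ has zero mean in $\psi$, the term $S^N_{\delta\delta}$ does not contribute to \eqref{hopfineq}, which becomes
\begin{equation}\label{quadratic}
\int_0^\pi\!\!\int_0^{2\pi}H_{\psi\psi}\,(H_{\psi\psi}-H_{\delta\delta})\,d\psi\,d\delta\le0 .
\end{equation}
By \eqref{taylor} and Lemma \ref{compare},
$$H_{\psi\psi}=2\sin\delta\;u''(\theta),\qquad H_{\delta\delta}=-2\sin\delta\;u(\theta),$$
up to errors bounded by $Cr^2(|u|+|u'|+|u''|)(\theta)+C\lambda$. For each $\delta$ we take $\theta$ as the integration variable, recalling that $\theta_\psi=1+O(r^2)$. Then \eqref{quadratic} gives
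$$\int_0^{2\pi}\big(u''^2-u'^2\big)\,d\theta\le C\big(r^2\|u\|_{H^2}^2+\lambda\|u\|_{H^2}+\lambda^2\big).$$
As $u$ has no harmonics of order $0,\pm1$, the left-hand side is at least $c\|u\|^2_{H^2}$ with an absolute constant $c>0$. For small $r$ this proves the first claim. In particular $\|u\|_{C^1}\le C\lambda$, and $u(\theta)=u(\psi)+O(r^2\lambda)$. The other two claims follow from \eqref{taylor} and Lemma \ref{compare} with $|\alpha|\le1$.
\end{proof}

\begin{lemma}\label{resonance}
Let $2\le m\le N-2$, $1\le j\le m-1$ and $\delta_j=\pi j/m$. The $m$-th Fourier coefficient of $Z(\cdot,\delta_j)$ is $O(\lambda^2)$.
\end{lemma}

\begin{proof}
Let $W(\varphi_0)$ be the maximum of $\sum_{l=0}^{m-1}S(\varphi_l,\varphi_{l+1})$ over the sequences with steps in $[0,2\pi]$ and $\varphi_m=\varphi_0+2\pi j$. By Lemma \ref{effective}, $S$ is uniformly close to $2\sin\delta$, which is strictly concave on $[0,\pi]$. So every maximizer is close to the regular configuration $\varphi_l=\varphi_0+2l\delta_j$. It is therefore an orbit segment, and $p_m=p_0$ by Proposition \ref{hopf}$(i)$. The function $W$ is Lipschitz, with derivative $p_0-p_m$ wherever it is differentiable. Hence $W$ is constant.

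Near $\delta_j$ we have $S^N_{\delta\delta}\le-c<0$, and $H$ has Lipschitz constant $O(\lambda)$. Moving a distance $y$ from the regular configuration, with fixed ends, thus lowers $\sum S^N$ by at least $c'y^2$ and changes $\sum H$ by at most $C\lambda y$. So $W$ differs by $O(\lambda^2)$ from the value at the regular configuration:
$$\sum_{l=0}^{m-1}Z\big(\varphi_0+(2l+1)\delta_j,\ \delta_j\big)=\mathrm{const}+O(\lambda^2).$$
The $m$-th Fourier coefficient of the left-hand side is $(-1)^jm$ times that of $Z(\cdot,\delta_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $2\le m\le N-2$, and let $\hat u_m$ be the $m$-th Fourier coefficient of $u$. By \eqref{Zexp} and Lemma \ref{resonance}, the polynomial $\hat u_m+R^N_m(t)$ is $O(r^2\lambda+r^{N+1})$ at the $m-1$ points $t=\cos\delta_j$. Its degree is at most $m-2$, so all its coefficients satisfy the same bound. Since $R_m^N(0)=0$, the same is true for the coefficients of $R^N_m$. Negative $m$ follow by conjugation. Thus $\|R^N\|\le Cr^2\|R^N\|+Cr^{N+1}$, and we conclude for small $r$.
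\end{proof}

\section{Three model metrics}\label{MM}
By \eqref{leading}, the terms $R_{m+2,m}$ detect $K_m$ for $m\ge4$. We now show that $K_3$, $K_2$ and $K_1$ are detected by nonlinear terms.

\begin{proposition}\label{descent}
Let $s\in\{1,2,3\}$. If $K_{s+1}$ vanishes in a neighborhood of $q$ and $R_{km}(q)=0$ for all $k$ and $m$, then $K_s(q)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a model.} Let $D_{ab}$ be the covariant derivative of $K$ at $q$ taken first $a$ times along $\partial_z$ and then $b$ times along $\partial_{\bar z}$. It has weight $a+b+2$ and spin $a-b$. By the Ricci identity, $a!\,b!\,\kappa_{ab}-D_{ab}$ is a polynomial, of the same weight and spin, in derivatives $D_{a'b'}$ of lower weight. So the coefficients of $R_{km}$ are universal polynomials in the $D_{ab}$, of weight $k$ and spin $m$.

If $K_{s+1}\equiv0$, then $D_{ab}=0$ for $a>s$, because the null directions are parallel. For $a\le s$, the ratio of spin to weight is at most $s/(s+2)$, with equality only for $D_{s0}=K_s(q)$. Therefore
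\begin{equation}\label{extremal}
R_{\ell(s+2),\,\ell s}=\Gamma_\ell(t)\,K_s(q)^\ell\qquad\text{whenever }K_{s+1}\equiv0,
\end{equation}
with universal polynomials $\Gamma_\ell$. It suffices to prove that some $\Gamma_\ell$ is non-zero. Suppose, by contradiction, that they all vanish.

Formula \eqref{extremal} and the constructions of Section \ref{NF} are algebraic identities between jets. They remain valid for holomorphic metrics on $\mathbb C^2$, with $z$ and $\bar z$ independent variables. We apply them at the origin to
$$g^\varepsilon=d\tau\,dv-\varepsilon\,\tau^{s+2}dv^2 ,$$
where $\tau$ and $v$ agree to first order with $z$ and $\bar z$. The curvature of $g^\varepsilon$ is $-2\varepsilon(s+2)(s+1)\tau^s$, and the $\tau$-lines are affinely parametrized null geodesics. So $K_{s+1}\equiv0$.

The map $(\tau,v)\mapsto(\beta r\tau,\beta^{-1}rv)$ pulls $g^\varepsilon$ back to $r^2g^{\varepsilon r^{s+2}\beta^s}$. Hence, for the metric $g^1$, every natural series is a series in $\varepsilon=r^{s+2}$, in which the coefficient of $\varepsilon^\ell$ has spin $\ell s$. The same grading holds for the change from normal coordinates to $(\tau,v)$. In particular $\sigma^\circ=1$, and by our assumption $\sigma[h^\circ]=1$.

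Let us express this in the coordinates $(\tau,v)$. There is a formal curve $x(\theta)$, of the form
\begin{equation}\label{curve}
v=\tau^{-1}\Big(1+\sum_{\ell\ge1}v_\ell\,\eta^\ell\Big),\qquad \eta:=\varepsilon\tau^s ,
\end{equation}
and there is a formal solution $\tilde b(x,\alpha)=x\cdot e_\alpha+\cdots$ of the eikonal equation of $g^\varepsilon$, graded as above, such that
\begin{equation}\label{perfect}
\crit_\theta\big[\tilde b(x(\theta),\alpha_1)-\tilde b(x(\theta),\alpha_2)\big]=2\sin\frac{\alpha_2-\alpha_1}{2}.
\end{equation}
Here and below, $\crit$ is the formal critical value at a non-degenerate critical point.

\smallskip
\emph{Step 2: a string condition.} The eikonal equation of $g^\varepsilon$ is $4b_\tau b_v+4\varepsilon\tau^{s+2}b_\tau^2=1$. With $w=e^{i\varphi}$, it has the explicit solution
$$b(x,\varphi)=\frac{wv}{2}+\frac{\tau}{2w}\sum_{k\ge0}\frac{c_k}{(s+2)k+1}\Big(-\frac{\varepsilon\tau^{s+2}}{w^2}\Big)^k ,$$
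where $c_k=1,1,2,5,14,\dots$ are the Catalan numbers. For $X(\varphi,c)=c\varphi+\sum_{\ell\ge1}\varepsilon^\ell X_\ell(c)w^{\ell s}$, with polynomials $X_\ell$, the function
$$b^X(x,\alpha):=\crit_{\varphi,c}\big[b(x,\varphi)-X(\varphi,c)+c\alpha\big]$$
is again a graded formal solution. Adding a polynomial $\Xi$ to $X_\ell$ changes the coefficient of $\varepsilon^\ell$ in $b^X$ by $-\Xi(x\cdot e_\alpha^\perp)e^{i\ell s\alpha}$, and leaves the earlier ones unchanged. If two graded solutions agree below order $\ell$, their difference at order $\ell$ is annihilated by $e_\alpha\cdot\nabla$, so it has exactly this form. By induction, $\tilde b=b^X$ for some $X$.

Fix $\delta\in(0,\pi)$, put $c=-\cos\delta=-t$, and consider
$$\big[\tilde b(x(\theta),\alpha_1)-c\alpha_1\big]-\big[\tilde b(x(\theta),\alpha_2)-c\alpha_2\big]$$
as a function of $(\theta,\alpha_1,\alpha_2)$. By \eqref{perfect}, it has a curve of critical points, given by $\alpha_2-\alpha_1=2\delta$, on which it is constant. This curve can be parametrized by $\theta$. Hence the difference of the two critical values of $\alpha\mapsto\tilde b(x(\theta),\alpha)-c\alpha$ does not depend on $\theta$. These are also the two critical values of $\varphi\mapsto b(x(\theta),\varphi)-X(\varphi,c)$.

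Substitute \eqref{curve} and $w=i\tau Y$. Up to the factor $i/2$ and to a function of $\tau$ alone, the last function becomes
$$F(Y)=Y-Y^{-1}-2t\log Y+\sum_{\ell\ge1}\eta^\ell F_\ell(Y),\qquad F_\ell=v_\ell Y-p_\ell(t)\,Y^{\ell s}-\frac{c_\ell\,Y^{-2\ell-1}}{(s+2)\ell+1},$$
where the $p_\ell$ are polynomials. We have shown that \emph{the difference of the critical values of $F$ near $Y=e^{i\delta}$ and $Y=e^{-i\delta}$ does not depend on $\eta$.} Divide this difference by $2i\sin\delta$ and take the coefficient of $\eta^\ell$. We obtain
\begin{equation}\label{order}
v_\ell-p_\ell\,U_{\ell s}+Q_\ell(\delta)=0,
\end{equation}
where $Q_\ell$ depends only on the $v_j$ and $p_j$ with $j<\ell$. Thus $Q_\ell$ must take the same value at all the zeros of $U_{\ell s}$.

In the variable $\log Y$, the second derivative of $Y-Y^{-1}-2t\log Y$ at the critical points is $\pm2i\sin\delta$. Put $E_\ell:=YF_\ell'(Y)$, evaluated at $Y=e^{i\delta}$. The coefficients of $F_1$ will turn out to be real, and second order perturbation of a critical value gives
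\begin{equation}\label{Q12}
Q_1=\frac{U_3}{s+3},\qquad Q_2=\frac{2\,U_5}{2s+5}+\frac{\re E_1^2}{4\sin^2\delta}.
\end{equation}

\smallskip
\emph{Step 3: $s=3$.} Equation \eqref{order} with $\ell=1$ gives $v_1=0$ and $p_1=1/6$. Then $E_1=-i\sin3\delta$, and $Q_2=\frac2{11}U_5-\frac14U_3^2$. Both $\pi/2$ and $\pi/3$ are zeros of $U_6$, but
$$Q_2(\pi/2)=-\tfrac3{44},\qquad Q_2(\pi/3)=-\tfrac2{11}.$$
This is a contradiction.

\smallskip
\emph{Step 4: $s=2$.} As $U_2=2t$ and $U_3=4t^2-1$, we get $v_1=1/5$ and $p_1=2t/5$. So $5E_1=Y+3Y^{-3}-4tY^2$. This equals $4i$ at $\delta=\pi/2$ and $-\sqrt2\,(1+3i)$ at $\delta=\pi/4$. Both angles are zeros of $U_4$, but
$$Q_2(\pi/2)=\tfrac29-\tfrac4{25},\qquad Q_2(\pi/4)=-\tfrac29-\tfrac8{25}.$$
This is again a contradiction.

\smallskip
\emph{Step 5: $s=1$.} Here we must go to order four, and we use an arithmetic argument to shorten the computation. Put $\mu=2/7$. Then
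\begin{align*}
F_1&=(v_1-p_1)Y-\tfrac14Y^{-3}, & F_2&=v_2Y-p_2Y^2-\mu Y^{-5},\\
F_3&=v_3Y-p_3Y^3-\tfrac12Y^{-7}, & F_4&=v_4Y-p_4Y^4-\tfrac{14}{13}Y^{-9}.
\end{align*}
At order one, $v_1-p_1=-U_3/4$, whence $4E_1=-(Y-Y^{-1})(Y^2+2+3Y^{-2})$. By \eqref{Q12}, $Q_2=\mu U_5-5t^4+3t^2-\frac14$, with $U_5=16t^4-12t^2+1$. Therefore
\begin{equation}\label{v2p2}
v_2=\tfrac14-\mu,\qquad p_2=\mu\,(8t^3-6t)-\tfrac12(5t^3-3t).
\end{equation}
At order three, $v_3=-Q_3(\pi/3)$. Moreover $p_3=(v_3+Q_3)/U_3$ at $\delta=\pi/2$ and at $\delta=\pi/4$, where $U_3=\mp1$.

Let $\Lambda$ be the ring of numbers of the form (algebraic integer)$/78^j$. The primes $2$, $3$ and $13$ are invertible in $\Lambda$, and $7$ is not. Up to order four, the coefficients of a critical value of $F$ are polynomials with coefficients in $\mathbb Z[1/6]$ in the derivatives of the $F_\ell$, in $Y^{\pm1}$ and in $(2i\sin\delta)^{-1}$. For $\delta\in\{\pi/2,\pi/3,\pi/4\}$, the number $2i\sin\delta$ is invertible in $\Lambda$.

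Treat $\mu$ as an indeterminate in the formulas above. Then $F_1$ does not involve $\mu$, while $F_2$ is affine in $\mu$. Hence $Q_3$ and $F_3$ are affine in $\mu$. It follows that $Q_4(\pi/2)$ and $Q_4(\pi/4)$ are polynomials in $\mu$ of degree at most two, with coefficients in $\Lambda$. The square of $\mu$ arises only from the term of the critical value which is quadratic in $F_2$. As in \eqref{Q12}, its coefficient is $\re\dot E^2/(4\sin^2\delta)$, where, by \eqref{v2p2},
$$\dot E:=\partial_\mu E_2=5Y^{-5}-Y-2(8t^3-6t)Y^2 .$$
At $\delta=\pi/2$ we have $\dot E=-6i$, and the coefficient is $-9$. At $\delta=\pi/4$ we have $\dot E=\sqrt2\,(-3+4i)$, and the coefficient is $-7$. Thus
$$Q_4(\pi/2)-Q_4(\pi/4)=-2\mu^2+a_1\mu+a_0,\qquad a_0,a_1\in\Lambda .$$
Both angles are zeros of $U_4$, so this number vanishes for $\mu=2/7$. Multiplying by $49$ we get $8\in7\Lambda$, and so $7$ is invertible in $\Lambda$. This contradiction completes the proof.
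\end{proof}

\section{Proofs of the main results}\label{PR}

\begin{proof}[Proof of Theorem \ref{point}]
Let $o\in\mathcal I$ and take totally integrable tables shrinking to $o$. Lemma \ref{center} gives points $q_i\to o$ and radii $r_i\to0$. Let $m\ge4$ and $N=m+2$. By Lemma \ref{normal}, $R^N_m=r^{m+2}R_{m+2,m}$. Proposition \ref{key} and \eqref{leading} give $K_m(q_i)=O(r_i)$, so $K_m(o)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the curvature is constant, small geodesic discs are rotationally symmetric. Their billiard maps preserve the angle of reflection, so they are totally integrable.

Conversely, suppose that $\mathcal I=M$. We claim that all the $R_{km}$ vanish identically. For $k<4$ there is nothing to prove. Assume the claim for $k<N$. Let $o\in M$, and take $q_i\to o$ and $r_i\to0$ as above. Then $R^N_m=r_i^NR_{Nm}(q_i)$, so $R_{Nm}(q_i)=O(r_i)$ by Proposition \ref{key}. Hence $R_{Nm}(o)=0$, which proves the claim.

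By \eqref{leading}, $K_4\equiv0$. Applying Proposition \ref{descent} at every point with $s=3$, then $s=2$, then $s=1$, we obtain $K_1\equiv0$. As $K$ is real, $dK=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{discs}]
The set $\mathcal I$ is closed and contains the given centers. So $\mathcal I=M$, and Theorem \ref{main} applies.
\end{proof}

For the last two proofs we recall that, if the metric is $e^{2f}|dz|^2$ in isothermal coordinates, then the $K_m$ are given, up to non-vanishing factors, by
\begin{equation}\label{iso}
K_0=K=-4e^{-2f}f_{z\bar z},\qquad K_{m+1}=\partial_zK_m-2m\,f_zK_m .
\end{equation}

\begin{proof}[Proof of Corollary \ref{torus}]
Consider the metric $e^{2a\cos x}(dx^2+dy^2)$ on $\mathbb R^2$. By \eqref{iso},
$$K_4=\frac a{16}\cos x+O(a^2),\qquad K_5=-\frac a{32}\sin x+O(a^2).$$
For small $a>0$ these functions have no common zero, so $\mathcal I=\emptyset$ by Theorem \ref{point}. The isometry group is cocompact. Hence there is $d_0>0$ such that every totally integrable table in this plane has diameter at least $d_0$.

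Next we show that a totally integrable table $\Omega$ in this plane with sufficiently small inradius $\varrho$ has diameter at most $6\varrho$. Let $o\in\Omega$ be at distance $\varrho$ from $\partial\Omega$. The unit vectors at $o$ pointing to the nearest boundary points do not lie in an open half-plane. So two of them, $a_1$ and $a_2$, satisfy $\langle a_1,a_2\rangle\le-1/2$. Put $y_i=\exp_o(\varrho a_i)$. The chord normal at $y_1$ passes through $o$, and has length $d$ by Lemma \ref{width}.

Suppose that $d>4\varrho$. Then $y=\exp_o(-3\varrho a_1)$ lies in $\Omega$. The shortest path in $\Omega$ from $y_2$ to $y$ is a geodesic of length at most $4\varrho$. It makes an angle of at most $\pi/2$ with the inner normal at $y_2$, which points to $o$. On the other hand, uniformly as $\varrho\to0$,
$$\langle\exp_{y_2}^{-1}y,\ \exp_{y_2}^{-1}o\rangle=\varrho^2\big(3\langle a_1,a_2\rangle+1+o(1)\big)<0 .$$
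This is a contradiction. So $d\le4\varrho$, and the diameter is at most $d+2\varrho\le6\varrho$.

Finally, a table in the torus lifts to a table in the plane which is disjoint from its translate by $(0,\omega)$. Its inradius is therefore at most $e^a\omega$. If it were totally integrable and $\omega$ were small, its diameter would be at most $6e^a\omega<d_0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
By \eqref{iso}, $K_m=-4e^{-2f}\partial_z^{m+1}\partial_{\bar z}f$ plus terms involving derivatives of $f$ of lower order. So the equations $K_4=K_5=0$ define a submanifold of real codimension four in the space of $7$-jets of $f$. By Thom's transversality theorem, for a dense set of metrics in each conformal class $K_4$ and $K_5$ have no common zero. On a closed surface this condition is open. It gives $\mathcal I=\emptyset$ by Theorem \ref{point}, and compactness provides the lower bound on the diameters.
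\end{proof}

\end{document}
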